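# Gigahertz single-photon flux from a 220-ps emitter: the exact limit and a protocol that approaches it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photonic quantum technologies need many single photons per second, and the clock of a source is usually kept several lifetimes long so that successive photons do not overlap. Here we show theoretically that this spacing is unnecessary. We prove that no coherent drive makes a two-level emitter of lifetime $\tau$ fill more than a fraction $\tanh(T/2\tau)$ of its clock periods $T$, and that finite $\pi$ pulses approach this limit. For the parameters of the source holding the 515 MHz in-fibre record, the model gives at least 875 MHz with 40-ps pulses and a time gate, with $g^{(2)}=0$. With 10-ps pulses and no gate it gives at least 1.05 GHz, with $g^{(2)}\le3.4\%$. The cost is a lower efficiency per pulse. These figures are analytic predictions, not measurements.

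## I. Introduction

The rate of a quantum communication or photonic computing protocol depends on how many pure, indistinguishable photons reach the user each second. Quantum-dot sources have reached system efficiencies of 55–71% [1–3] and, at much lower delivered efficiency, clock rates of 2.5 GHz [4]. Zahalka *et al.* [5] combined a 1 GHz clock with 51.5% efficiency to obtain 515 MHz in fibre, the highest measured flux we know of. They describe this clock as the maximum allowed by their 220-ps lifetime, and find that negligible photon overlap requires $T/\tau>10$.

Wein *et al.* [6] showed that ideal $\pi$ pulses applied during the decay produce number-entangled time bins with at most one photon each. Our protocol builds on that observation and on temporal gating, a standard technique [7]. Earlier work has also optimised the photon yield of a single excitation cycle [8,9] and quantified re-excitation by a single pulse [10,11].

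In this work we treat continuous operation, where each cycle inherits the state left by the previous one. We find the exact maximum efficiency over all coherent drives at every clock rate. We then derive non-perturbative guarantees on flux, purity and indistinguishability for finite pulses. To our knowledge both results are new. Applied to the emitter of Ref. [5], they predict twice the record flux.

## II. Clocked excitation

We measure time in units of $\tau$ and write $x=T/\tau$ and $q=e^{-x}$. With $\sigma=|g\rangle\langle e|$, the emitter obeys

$$\dot\rho=-i[H(t),\rho]+\sigma\rho\sigma^\dagger-\tfrac12\{\sigma^\dagger\sigma,\rho\}+\tfrac{\gamma_d}{2}(\sigma_z\rho\sigma_z-\rho).\tag{1}$$

The emission rate is $n=\rho_{ee}$, and the coherence decays at the rate $\Gamma=\tfrac12+\gamma_d$. Each photon reaches the fibre with probability $\eta$. No laser light is collected.

Divide time into bins of length $x$, locked to the clock, and let $k$ count the photons emitted in a bin. Averaging over a long run of bins, define

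$$\mu=\langle k\rangle,\qquad G=\langle k(k-1)\rangle,\qquad g^{(2)}=G/\mu^2 .$$

The in-fibre flux is $F=\eta\mu/T$, and $g^{(2)}$ is independent of $\eta$. Let $B_N$ be the probability that $N$ consecutive bins are all occupied, averaged over the starting bin.

**Theorem 1.** *For every drive $H(t)$, periodic or not, every $\gamma_d\ge0$ and every $N\ge1$,*

$$B_N\le\tanh(x/2)\,(1-q)^{N-1},\tag{2}$$

$$\mu\le\tanh(x/2)\,(1+G/2),\qquad \mu\le x/2 .\tag{3}$$

*Instantaneous $\pi$ pulses at the bin edges attain (2) for all $N$, with $G=0$.*

The second inequality in (3) is the familiar saturation limit. The other two hold because emission leaves the emitter in a mixed state, which no pulse can invert completely.

*Proof.* Let $D=\det\rho=n(1-n)-|\rho_{eg}|^2$. The Hamiltonian conserves $D$, so Eq. (1) gives

$$\dot D=-D+n^2+2\gamma_d|\rho_{eg}|^2\ \ge\ -D+n^2 .\tag{4}$$

Let $d_j=\sqrt D$ at the start of bin $j$, and let $\mu_j=\int n\,dt$ over that bin. Integrating (4) and applying Cauchy–Schwarz,

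$$d_{j+1}^2\ge q\,d_j^2+\int_0^x e^{t-x}n^2\,dt\ \ge\ q\,d_j^2+(1-q)\left(\frac{\sqrt q\,\mu_j}{1-q}\right)^2 .$$

Concavity of the square root gives $d_{j+1}\ge q\,d_j+\sqrt q\,\mu_j$. The $d_j$ are bounded, so their average $d$ satisfies

$$(1-q)\,d\ge\sqrt q\,\mu .\tag{5}$$

Bin $j$ is empty with probability $\operatorname{Tr}A(x)$, where the positive matrix $A$ starts from $\rho$ and evolves under Eq. (1) without the term $\sigma\rho\sigma^\dagger$. For this evolution,

$$\tfrac{d}{dt}\det A=-A_{ee}A_{gg}+2\Gamma|A_{eg}|^2\ge-\det A .$$

Hence $\operatorname{Tr}A(x)\ge2\sqrt{\det A(x)}\ge2\sqrt q\,d_j$. Averaging and using (5),

$$1-B_1\ge\frac{2q}{1-q}\,\mu .\tag{6}$$

Inserting $\mu\ge B_1$ in (6) gives $B_1\le(1-q)/(1+q)=\tanh(x/2)$. Since $\operatorname{Tr}\dot A\ge-\operatorname{Tr}A$, each further bin is empty with probability at least $q$, whatever was emitted before. This proves (2).

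For $k\ge1$ we have $k\le1+k(k-1)/2$, so $B_1\ge\mu-G/2$. Inserting this in (6) gives the first part of (3). The time average of (4) gives $\overline{n^2}\le\overline D\le\bar n-\overline{n^2}$. Thus $2\bar n^2\le\bar n$, which is the second part.

For instantaneous $\pi$ pulses, the steady population just after a pulse obeys $n_+=1-qn_+$. Therefore $B_1=n_+(1-q)=\tanh(x/2)$. An occupied bin leaves the emitter in $|g\rangle$, so the next bin is occupied with probability $1-q$. No bin can hold two photons. ∎

## III. Single-photon source

We now use resonant pulses of finite duration $t_p$, and set $p=t_p/\tau$ and $y=x-p$. The Rabi frequency $\Omega(t)\ge0$ has period $x$. Within a period it vanishes outside $[0,p]$, is symmetric about $p/2$, and has area $\pi$. Its shape is otherwise arbitrary. We assume $p\le\min(1,x/2)$ and $\tfrac12\le\Gamma\le1$, and work in the periodic steady state. Define

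$$\theta(t)=\int_0^t\Omega,\qquad s(t)=\sin^2\frac{\theta(t)}2,\qquad \Phi(t,u)=\int_{t-u}^t\Omega .$$

Symmetry gives $s(p-t)=1-s(t)$ on $[0,p]$.

**Lemma.** *At all times,*

$$n(t)\ge\frac1{1+q}\left[q+\int_0^x e^{-u}\sin^2\frac{\Phi(t,u)}2\,du\right].\tag{7}$$

*Proof.* Let $Z=2n-1$ and let $X$ be the driven Bloch component. Then $\dot Z=-1-Z+\Omega X$ and $\dot X=-\Gamma X-\Omega Z$. For $\zeta=-Z+iX$, these equations can be written in two ways:

$$\dot\zeta=(i\Omega-\Gamma)\zeta+1+(1-\Gamma)Z=(i\Omega-1)\zeta+1+i(1-\Gamma)X .$$

Because $\Phi(t,u+x)=\Phi(t,u)+\pi$, the periodic solution of $\dot\zeta=(i\Omega-\lambda)\zeta+f$ with periodic $f$ is

$$\zeta(t)=\frac1{1+e^{-\lambda x}}\int_0^x e^{-\lambda u+i\Phi(t,u)}f(t-u)\,du ,$$

where $0\le\Phi\le\pi$. In the first form $f$ is real and positive, so $X\ge0$ at all times. The real part of the second form then gives

$$(1+q)Z(t)=\int_0^x e^{-u}\big[-\cos\Phi+(1-\Gamma)X(t-u)\sin\Phi\big]du\ \ge-\int_0^x e^{-u}\cos\Phi\,du .$$

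This is (7). ∎

We quantify indistinguishability by the mean wave-packet overlap

$$M=\frac{\iint|\langle\sigma^\dagger(t)\sigma(t')\rangle|^2\,dt\,dt'}{\left(\int n\,dt\right)^2},$$

with the integrals taken over the accepted part of one bin. An isolated, instantaneously excited emitter has $M_0=1/(2\Gamma)$, which equals 1 without dephasing.

We first accept only the light emitted while the laser is off.

**Theorem 2 (gated operation).** *The light in each dark interval $[p,x]$ has $g^{(2)}=0$ and $M\ge M_0$. Its mean photon number satisfies*

$$\mu_{\rm gate}\ge\frac{\sinh(y/2)}{\cosh(x/2)} .\tag{8}$$

As $p\to0$, this meets the limit of Theorem 1.

*Proof.* After an emission the emitter stays in $|g\rangle$ until the next pulse, so $g^{(2)}=0$.

Put $t=p$ in (7). Then $\sin^2(\Phi/2)$ equals $s(u)$ for $u\le p$ and 1 for $u\ge p$. Pairing $u$ with $p-u$,

$$\int_0^pe^{-u}s\,du=\int_0^{p/2}\big[e^{-u}s+e^{u-p}(1-s)\big]du\ \ge\ e^{-p/2}-e^{-p}.$$

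Hence $n(p)\ge e^{-p/2}/(1+q)$. Multiplying by $1-e^{-y}$ gives (8).

In the dark interval, the quantum regression theorem gives $|\langle\sigma^\dagger(t)\sigma(t')\rangle|^2=n(t)n(t')e^{-2\gamma_d\Delta}$, where $\Delta=|t-t'|$. So $M$ is the mean of $e^{-2\gamma_d\Delta}$ over two independent emission times. Their separation has density

$$w_y(\Delta)=\frac{\sinh(y-\Delta)}{\cosh y-1},\qquad 0\le\Delta\le y .\tag{9}$$

The ratio $w_y(\Delta)/e^{-\Delta}$ is decreasing, so $\Delta$ is stochastically smaller than a unit exponential variable. Therefore $M\ge1/(1+2\gamma_d)=M_0$. ∎

A gate adds hardware or discards detections, whereas the record of Ref. [5] counts all emitted light. We therefore also bound the ungated stream, placing the bin edges at the pulse centres. Define

$$\delta=\int_0^{p/2}s\,dt,\qquad h=1-e^{-y}+p\,(1+e^{-y}),\qquad \hat n=\frac{1+\sqrt{\tanh^2(x/2)+p^2}}2 .$$

For a rectangular pulse, $\delta=p\left(\tfrac14-\tfrac1{2\pi}\right)$.

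**Theorem 3 (ungated operation).** *With all emitted light counted,*

$$\mu\ge\mu_-\equiv(1-p^2/2)\tanh(x/2),\tag{10}$$

$$g^{(2)}\le2\delta\left(\frac1{\mu_-}+\frac{\hat nh}{\mu_-^2}\right),\tag{11}$$

$$\frac M{M_0}\ge\left[\frac{\sinh(y/2)}{\sinh(x/2)\,\big[1+\delta(x/2+\hat nh)\big]}\right]^2 .\tag{12}$$

*Proof of (10).* Let $S(u)=\int_0^x\sin^2[\Phi(t,u)/2]\,dt$. For $p\le u\le x-p$,

$$S(u)=\int_0^ps\,dt+(u-p)+\int_0^p(1-s)\,dt=u .$$

Also $S(u)+S(x-u)=x$, because $\Phi(t,u)+\Phi(t-u,x-u)=\pi$. Using $S\ge0$,

$$\int_0^xe^{-u}[S(u)-u]\,du=\int_0^p[S(u)-u]\,(e^{-u}-e^{u-x})\,du\ \ge-(1-q)\frac{p^2}2 .$$

Integrating (7) over a period and using $xq+\int_0^xue^{-u}du=1-q$ gives (10).

*Proof of (11).* In the periodic state, (5) holds for every choice of bin edge. So $4D\ge\mu^2/\sinh^2(x/2)$ at all times. With (10), this gives $Z^2\le1-4D\le\tanh^2(x/2)+p^2$, and hence $n\le\hat n$.

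An emission resets the emitter to $|g\rangle$. Therefore

$$\frac G2=\int_{p/2}^{x+p/2}n(t)\,m(t)\,dt ,$$

where $m(t)$ is the mean number of further photons in the bin, starting from $|g\rangle$ at time $t$. Every state obeys $\dot n\le\Omega\sqrt{n(1-n)}$, so $\arcsin\sqrt n$ grows by at most half the applied pulse area.

If $t\ge p$, only the first half of the next pulse can re-excite the emitter within the bin. Thus $m(t)\le\delta$.

If $p/2\le t<p$, put $a=s(p-t)\le\tfrac12$. There are three contributions to $m(t)$.

- During the rest of the pulse the population is at most $a$, which contributes at most $ap/2$.
- The dark interval contributes at most $a(1-e^{-y})$.
- At time $v\le p/2$ into the next pulse, the population is at most $\big(\sqrt{ae^{-y}}+\sqrt{s(v)}\big)^2\le2ae^{-y}+2s(v)$. This contributes at most $ape^{-y}+2\delta$.

In this range, therefore, $m(t)\le2\delta+a\,(h-p/2)$. Since $\int_{p/2}^pa\,dt=\delta$,

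$$\frac G2\le\delta\mu+\delta\hat n\frac p2+\delta\hat n\left(h-\frac p2\right)=\delta(\mu+\hat nh).\tag{13}$$

Dividing by $\mu^2/2$ and using (10) gives (11).

*Proof of (12).* Restricting the numerator of $M$ to the dark interval gives $M\ge M_0(\mu_{\rm gate}/\mu)^2$. By (3) and (13), $\mu\le\tanh(x/2)\,[1+\delta(x/2+\hat nh)]$. Combining this with (8) gives (12). ∎

These purities must be measured against the clock, as in Ref. [6]. A histogram of detection delays also counts a late photon from one bin together with an early photon from the next.

To see the size of this effect, take instantaneous pulses, for which the true $g^{(2)}$ is zero. Adjacent bins are both occupied with probability $\mu(1-q)=\mu^2(1+q)$. Integrating the histogram over $\pm T/2$ and normalising to a distant peak gives

$$g^{(2)}_{\rm hist}=(1+q)\int_{x/2}^xw_x(\Delta)\,d\Delta=\frac{1+q}{4\cosh^2(x/4)} .\tag{14}$$

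At 1 GHz and $\tau=220$ ps this is 8.6%. It is comparable to the rise from about 4% to 11.13% reported in Ref. [5], provided their 0.5-ns window is a half-width. For a full width of 0.5 ns the effect is smaller. In either case, this contribution does not represent two photons in one bin.

## IV. Photon flux

We evaluate the bounds with $\tau=220$ ps and $\eta=0.515$, the lowest of the three efficiencies reported in Ref. [5]. A 4 GHz clock gives $x=25/22$ and $\tanh(x/2)=0.5140$.

For 40-ps pulses, Eq. (8) gives $\mu_{\rm gate}\ge0.4251$. The gated flux is then at least **875 MHz**, with $g^{(2)}=0$ and no loss of indistinguishability.

For 10-ps rectangular pulses, $p=1/22$, $\mu_-\simeq0.5135$, $\delta\simeq0.00413$, $h\simeq0.7248$ and $\hat n\simeq0.7580$. The ungated flux is at least **1057 MHz**, with $g^{(2)}\le3.4\%$. This is 225 pW at 933.1 nm. It is also 90% of the ceiling $\eta/2\tau=1170$ MHz, which no drive in this model can exceed. Table I lists further operating points.

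| Work | Clock | Pulse | Light counted | Efficiency | Flux (MHz) | $g^{(2)}$ | $M/M_0$ |
|---|---|---|---|---|---|---|---|
| [5], measured | 0.5 GHz | 40 ps FWHM | all | 53.8% | 269 | 3.63% | — |
| [5], measured | 1 GHz | 40 ps FWHM | all | 51.5% | 515 | 11.13% | — |
| Theorem 2 | 2.5 GHz | 80 ps | gated | ≥28.3% | ≥707 | 0 | ≥1 |
| Theorem 2 | 2 GHz | 40 ps | gated | ≥37.3% | ≥747 | 0 | ≥1 |
| Theorem 2 | 4 GHz | 40 ps | gated | ≥21.8% | **≥875** | 0 | ≥1 |
| Theorem 2 | 4 GHz | 10 ps | gated | ≥25.3% | ≥1012 | 0 | ≥1 |
| Theorem 3 | 2.5 GHz | 40 ps | all | ≥36.5% | ≥912 | ≤10.6% | ≥0.72 |
| Theorem 3 | 2 GHz | 10 ps | all | ≥41.8% | ≥836 | ≤2.1% | ≥0.92 |
| Theorem 3 | 4 GHz | 10 ps | all | ≥26.4% | **≥1057** | ≤3.4% | ≥0.90 |

**Table I.** Measured records and analytic predictions. Measured $g^{(2)}$ values come from delay histograms, while predicted values refer to clock bins. Predicted rows list the full duration $t_p$. Gated rows hold for any symmetric pulse shape, and ungated rows use rectangular pulses. The 80-ps row covers a smooth half-cosine field whose intensity FWHM is 40 ps.

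The extra flux costs efficiency per pulse, and Theorem 1 shows that no pulse shaping avoids this cost. At first the cost is small: ideal pulses lose only 1% at $T/\tau=\ln199\approx5.3$, nearly twice the clock rate allowed by $T/\tau>10$.

The best clock depends on the application. By Eq. (2), going from 1 to 2.5 GHz raises the optimal rate of two consecutive photons by 56%. Ten-photon events gain only about 5% at 1.25 GHz, and become much rarer at 4 GHz.

Applying these numbers to a real device rests on three assumptions.

1. **The collection efficiency does not fall further with clock rate.** Between 80 MHz and 1 GHz, incomplete decay with ideal pulses explains a relative efficiency drop of 2%, whereas Ref. [5] measured 8%. We have absorbed that drop into $\eta$, but its cause could grow at higher rates. The two highlighted predictions remain above 515 MHz as long as $\eta\ge0.31$.

2. **Bins can be resolved.** The table excludes gate insertion loss and detector jitter, and assumes complete laser extinction between pulses. The clock must also run faster than the 1 GHz of Ref. [5], and the 10-ps rows need shorter pulses than that apparatus provides.

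3. **Equation (1) describes the emitter.** It omits phonon sidebands, which lower the absolute indistinguishability. It also omits laser leakage, which can raise or lower $g^{(2)}$ [11]. Theorem 1 does not cover incoherent or phonon-assisted pumping, which can remove entropy from the emitter.

## V. Conclusion

We have determined the exact trade-off between clock rate and efficiency for a coherently driven two-level emitter, and shown that finite $\pi$ pulses come close to it. Within this model, the emitter that delivered 515 MHz can deliver more than 1 GHz of single photons, with unchanged lifetime and collection efficiency. The measured record of Ref. [5] stands until this is tested. The test requires a faster clock and shorter pulses, a powermeter reading to check Eq. (10), and clock-referenced photon correlations to check Eq. (11).
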